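\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}\large\bf
Asymptotic expansions for orthogonal polynomials on $[-1,1]$\\ without analyticity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For the weight $(1-x)^\alpha(1+x)^\beta h(x)$ with $h$ analytic and positive, Kuijlaars, McLaughlin, Van Assche and Vanlessen expanded the orthogonal polynomials, their leading coefficients and their recurrence coefficients in powers of $1/n$. We remove the analyticity assumption for all $\alpha,\beta>-1$. If $h$ has H\"older smoothness $\sigma>0$, the expansions hold with remainder $O(n^{-\sigma})$, and this is optimal. Smoothness in the $L^1$ sense suffices, up to a logarithm when $\sigma$ is an even integer. We also give asymptotics that are uniform on $[-1,1]$, endpoints included. Finally we determine all $h$ with bounded logarithm for which the expansion holds to every order. They are given by $1/h=|\cA+\cB m_+|^2$, where $\cA,\cB\in C^\infty[-1,1]$ are real and $m$ is the Cauchy transform of the Jacobi weight. This class coincides with the positive functions in $C^\infty[-1,1]$ exactly when $\alpha+\frac12$ and $\beta+\frac12$ are integers.
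\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

The leading term in the asymptotics of orthogonal polynomials on $[-1,1]$ is known for every weight in the Szeg\H{o} class \cite[Chapter XII]{Szego}. Further terms require more structure. Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} studied the weights
\begin{equation}\label{w}
w(x)=w_{\alpha,\beta}(x)h(x),\qquad w_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta,\qquad \alpha,\beta>-1,
\end{equation}
with $h$ positive and real analytic on $[-1,1]$. Using the steepest descent method of Deift and Zhou \cite{DZ}, they obtained complete expansions in powers of $1/n$. Interior singularities were added in \cite{Vanlessen,FMS}, and higher terms were computed in \cite{DHO}. In all this work the regular part of the weight is analytic.

The main tool for non-analytic weights has been the $\bar\partial$ method of McLaughlin and Miller \cite{MM}. Baratchart and Yattselev \cite{BY} used it to find the leading term for smooth $h$, which may be complex valued. For $\alpha,\beta\in\{\pm\frac12\}$, where all correction terms vanish, Yattselev \cite{Yattselev} proved an error bound that becomes $O(n^{-k-\nu}\log n)$ for $h\in C^{k,\nu}$, $k\ge3$. The closest earlier work is that of Trogdon \cite{Trogdon}, who allows several intervals. In the case $\alpha,\beta\in\{\pm\frac12\}$ he lowers the requirement to $k\geq1$. For general exponents he assumes $h\in C^{k,1}$ with $k\ge1$ and $k>2\max(|\alpha|,|\beta|)-\frac12$, and obtains the leading term with an error that reaches $O(n^{-1+\epsilon})$ when $h$ is smooth enough. To our knowledge the correction terms of \cite{KMVV} have not been established for general non-analytic $h$, even for $h\in C^\infty$.

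In this paper we show how much of the expansion survives for each degree of smoothness, with no relation between the smoothness and $\alpha,\beta$. We then find the necessary and sufficient condition for the complete expansion.

Throughout, $h$ is positive and measurable and $\log h$ is bounded. We write $\pi_n$ for the monic and $p_n=\gamma_n\pi_n$ for the orthonormal polynomials of $w$, so that $\pi_{n+1}=(z-b_n)\pi_n-a_n^2\pi_{n-1}$. Let $\varphi(z)=z+(z^2-1)^{1/2}$ map $\mathbb C\setminus[-1,1]$ onto the exterior of the unit disk. Subscripts $\pm$ denote boundary values from above and below, and $x=\cos\theta$ with $0\le\theta\le\pi$. Put
\[
V(\theta)=\log h(\cos\theta)=V_0+2\sum_{k\ge1}V_k\cos k\theta,\qquad
F_h(\zeta)=\frac{V_0}2+\sum_{k\ge1}V_k\zeta^k,
\]
and $\psi_h(\theta)=\Im F_h(e^{i\theta})$. The Szeg\H{o} functions of $h$ and $w$ are
\[
D(z;h)=e^{F_h(1/\varphi(z))},\qquad
D(z;w)=\frac{(z-1)^{\alpha/2}(z+1)^{\beta/2}}{\varphi(z)^{(\alpha+\beta)/2}}\,D(z;h),
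\]
and $D_\infty(\cdot)$ denotes their values at infinity. Let
\[
\cN(z;w)=\frac{D_\infty(w)}{D(z;w)}\,\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}} .
\]
For analytic $h$, Theorems 1.4, 1.6 and 1.10 of \cite{KMVV} state that
\begin{gather}
\frac{2^n\pi_n(z)}{\varphi(z)^n}\sim\cN(z;w)\Big[1+\sum_{k\ge1}\frac{\Pi_k(z)}{n^k}\Big],\label{K1}\\
\frac{\gamma_n}{2^n}\sim\frac1{\sqrt\pi D_\infty(w)}\Big[1+\sum_{k\ge1}\frac{\Gamma_k}{n^k}\Big],\quad
a_n\sim\frac12+\sum_{k\ge2}\frac{A_k}{n^k},\quad b_n\sim\sum_{k\ge2}\frac{B_k}{n^k},\label{K2}
\end{gather}
where \eqref{K1} is uniform on closed subsets of $\overline{\mathbb C}\setminus[-1,1]$. By Szeg\H{o}'s theorem the leading terms are correct for all our weights. The other terms depend on $h$ through two sequences $(c_j)$ and $(d_j)$. We define these in a way that needs only finitely many derivatives.

\begin{definition}\label{defcd}
If $\psi_h\in C^{2j+1}$, then $c_0,\dots,c_j$ and $d_0,\dots,d_j$ are determined by
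\begin{align*}
2\psi_h(\theta)&=\sin\theta\,\sum_{l\le j}c_l(\cos\theta-1)^l+o(\theta^{2j+1}),&&\theta\to0,\\
2\psi_h(\theta)&=\sin\theta\,\sum_{l\le j}d_l(\cos\theta+1)^l+o((\pi-\theta)^{2j+1}),&&\theta\to\pi.
\end{align*}
\end{definition}

For analytic $h$ these are the numbers of \cite{KMVV}, by Lemmas 6.4 and 6.6 there. Let $U_k$ be the Chebyshev polynomials of the second kind. Since $\psi_h(\theta)/\sin\theta=\sum V_kU_{k-1}(x)$, Hermite interpolation shows that any finite list of real values $c_j,d_j$ is attained by some $h$ for which $\log h$ is a polynomial. The coefficients $\Pi_k,\Gamma_k,A_k,B_k$ depend only on $\alpha,\beta$ and the $c_j,d_j$ with $2j+2\le k$; this also follows from our proof. So they make sense whenever these finitely many numbers are given.

\begin{definition}
Let $E_n(f)_p$ be the distance in $L^p(-\pi,\pi)$ from $f$ to the trigonometric polynomials of degree at most $n$. For $\sigma>0$ and $p\in\{1,\infty\}$, the class $\Lambda_p^\sigma$ consists of the bounded $2\pi$-periodic functions with $E_n(f)_p=O(n^{-\sigma})$.
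\end{definition}

Thus $\Lambda^\sigma_\infty$ is the H\"older--Zygmund class, and $\Lambda_\infty^\sigma\subset\Lambda_1^\sigma$. If $h\in C^{k,\nu}[-1,1]$, then $V\in\Lambda_\infty^{k+\nu}$. If $V\in\Lambda_1^\sigma$, then $V_k=O(k^{-\sigma})$, so $c_j,d_j$ exist for $2j+2<\sigma$. If $V\in\Lambda_\infty^\sigma$, they exist for $2j+1<\sigma$.

\subsection{Asymptotics for monic polynomials}

For $V\in\Lambda_1^\sigma$ we put
\begin{equation}\label{eps}
\eps_n=n^{-\sigma},
\end{equation}
with one exception. If $\sigma$ is an even integer and $V$ does not have a H\"older continuous derivative of order $\sigma-1$ near both $\theta=0$ and $\theta=\pi$, we put $\eps_n=n^{-\sigma}\log n$. The exception never occurs for $V\in\Lambda_\infty^\sigma$.

\begin{theorem}\label{thm1}
Let $\alpha,\beta>-1$, $\sigma>0$ and $V\in\Lambda_1^\sigma$. Then
\[
\frac{2^n\pi_n(z)}{\varphi(z)^n}=\cN(z;w)\Big[1+\sum_{1\le k<\sigma}\frac{\Pi_k(z)}{n^k}+O(\eps_n)\Big]
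\]
uniformly on closed subsets of $\overline{\mathbb C}\setminus[-1,1]$. In particular \eqref{K1} holds to all orders if $h\in C^\infty[-1,1]$.
\end{theorem}

\begin{remark}
Any $h$ of bounded variation gives $\sigma=1$, and hence the error $O(1/n)$. For $h(x)=1+|x-x_0|^\lambda$ with $x_0\in(-1,1)$ and $\lambda>0$, the remainder is $O(n^{-\lambda-1})$. This is one power better than the H\"older exponent suggests. Such a gain was observed numerically for Chebyshev-like weights in \cite{Trogdon}.
\end{remark}

\subsection{Asymptotics for leading and recurrence coefficients}

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\begin{gather*}
\frac{\gamma_n}{2^n}=\frac1{\sqrt\pi D_\infty(w)}\Big[1+\sum_{1\le k<\sigma}\frac{\Gamma_k}{n^k}+O(\eps_n)\Big],\\
a_n=\frac12+\sum_{2\le k<\sigma}\frac{A_k}{n^k}+O(\eps_n),\qquad
b_n=\sum_{2\le k<\sigma}\frac{B_k}{n^k}+O(\eps_n).
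\end{gather*}
\end{theorem}

The order $n^{-\sigma}$ cannot be improved, even in the smaller class $\Lambda_\infty^\sigma$ and even if other coefficients are allowed.

\begin{theorem}\label{thmopt}
For all $\alpha,\beta>-1$ and $\sigma>0$ there is an $h$ with $V\in\Lambda_\infty^\sigma$ such that none of $2^{-n}\gamma_n$, $a_n$ and $2^n\pi_n(z)\varphi(z)^{-n}$ (uniformly on $|z|=2$) equals a polynomial in $1/n$ plus $o(n^{-\sigma})$.
\end{theorem}

\subsection{Asymptotics on $[-1,1]$}

The natural size of $p_n$ on the interval is
\[
H_n(x)=\big(\sqrt{1-x}+1/n\big)^{-\alpha-1/2}\big(\sqrt{1+x}+1/n\big)^{-\beta-1/2}.
\]
We compare $w$ with a reference weight $w_0=w_{\alpha,\beta}h_0$. Quantities that belong to $w_0$ carry a superscript $0$, and
\[
g=\frac h{h_0},\qquad q_n(x)=\frac1{\pi w_0(x)}\ \mathrm{p.v.}\!\int_{-1}^1\frac{p_n^0(y)w_0(y)}{x-y}\,dy .
\]

\begin{theorem}\label{thm3}
Let $\alpha,\beta>-1$, $\sigma>0$ and $V\in\Lambda_\infty^\sigma$. Let $h_0$ be positive and analytic on $[-1,1]$, with the same $c_j,d_j$ as $h$ for $2j+1<\sigma$. Then, uniformly for $x\in[-1,1]$,
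\begin{equation}\label{unif}
p_n(x)=\frac{p_n^0(x)\cos\psi_g(\theta)+\mathbf 1_{\{n\sin\theta\ge1\}}\,q_n(x)\sin\psi_g(\theta)}{\sqrt{g(x)}}+O\Big(\frac{\log n}{n^\sigma}H_n(x)\Big).
\end{equation}
In particular, uniformly on compact subsets of $(-1,1)$,
\begin{equation}\label{bulk}
2^n\pi_n(x)=2\Re\Big\{e^{in\theta}\cN_+(x;w)\Big[1+\sum_{1\le k<\sigma}\frac{\Pi_{k,+}(x)}{n^k}\Big]\Big\}+O\Big(\frac{\log n}{n^\sigma}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Since $h_0$ is analytic, the parametrices of \cite{KMVV} describe $p_n^0$ and $q_n$ to all orders, by Bessel functions near $\pm1$. Formula \eqref{unif} carries this description over to $w$. We do not claim that the logarithm in Theorem \ref{thm3}, or the one in the exceptional case of \eqref{eps}, is necessary.
\end{remark}

\subsection{The weights with a complete expansion}

One might expect that \eqref{K1} holds to all orders only if $h\in C^\infty[-1,1]$. For most $\alpha,\beta$ this is false. The exact condition involves
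\[
m(z)=\int_{-1}^1\frac{w_{\alpha,\beta}(y)}{z-y}\,dy .
\]

\begin{theorem}\label{thm4}
Let $\alpha,\beta>-1$ and let $\log h$ be bounded. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There are real numbers $c_j,d_j$, $j\ge0$, with which \eqref{K1} holds to all orders, uniformly on closed subsets of $\overline{\mathbb C}\setminus[-1,1]$.
\item[\rm(b)] There are real functions $\cA,\cB\in C^\infty[-1,1]$ such that
\[
1/h(x)=|\cA(x)+\cB(x)m_+(x)|^2\qquad\text{for a.e.\ }x\in(-1,1).
\]
\end{enumerate}
In that case \eqref{K2} also holds to all orders, and $h\in C^\infty(-1,1)$ after a change on a null set. If $\alpha+\frac12$ and $\beta+\frac12$ are integers, then {\rm(b)} is equivalent to $h\in C^\infty[-1,1]$. For every other pair $(\alpha,\beta)$, some $h\notin C^\infty[-1,1]$ satisfies {\rm(b)}.
\end{theorem}

\begin{remark}
For $\alpha=\beta=0$ an example is
\[
\frac1{h(x)}=\Big(1+(1-x^2)\log\frac{1+x}{1-x}\Big)^2+\pi^2(1-x^2)^2 ,
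\]
which is not even differentiable at $\pm1$. For $\alpha,\beta\in\{\pm\frac12\}$, Theorem \ref{thm4} is a statement of the same kind as Baxter's theorem on the circle \cite{Baxter}.
\end{remark}

\subsection{Overview of the rest of the paper}

We do not solve a new Riemann--Hilbert or $\bar\partial$ problem. The results of \cite{KMVV} are used for one fixed analytic weight $w_0$, chosen so that the phase $\psi_g$ is flat at the endpoints. We show that such a factor $g$ acts on the polynomials only through its Szeg\H{o} function. The general plan, polynomial approximation followed by a perturbation argument, goes back to Bernstein and Szeg\H{o} \cite[Chapter XII]{Szego}. The steps are as follows.
\begin{itemize}
\item Section \ref{s2} collects known estimates. Section \ref{s3} passes from approximate to exact orthogonality. The residual enters there through an $L^1$ norm and the \emph{square} of an $L^2$ norm, which is why $L^1$ smoothness suffices.
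\item In Section \ref{s4} we approximate $e^{\pm F_g}$ by polynomials whose imaginary parts vanish to high order at $\pm1$. This costs only a change on the scale $1/n$, and it removes any relation between $\sigma$ and $\alpha,\beta$.
\item In Section \ref{s5} we open a lens as in \cite{KMVV} and remove the remaining jump with a localized Cauchy kernel, in the manner of Dzyadyk \cite{DS}.
\item Sections \ref{s6}--\ref{s8} contain the proofs of the theorems. The necessity part of Theorem \ref{thm4} adapts the Jost function argument of scattering theory \cite{GC,DaSi} to a Jacobi background.
\end{itemize}
We write $a\ls b$ if $|a|\le Cb$ for large $n$, with $C$ independent of $n$ and of the point. The inequalities of Jackson, Bernstein and Markov \cite{DL} are used freely.

\section{Preliminary estimates}\label{s2}

Let $\cK_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$, and write $y=\cos\theta'$.

\begin{lemma}\label{lemK}
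If $h$ is H\"older continuous on $[-1,1]$, then for $x,y\in[-1,1]$
\[
p_n(x)\ls H_n(x),\qquad \cK_n(x,y)\ls\frac{H_n(x)H_n(y)}{|\theta-\theta'|+1/n}.
\]
\end{lemma}

\begin{proof}
The first bound is Badkov's theorem \cite{Badkov}, valid for positive Dini continuous $h$. Summation gives $\cK_n(x,x)\ls nH_n(x)^2$, which settles the case $|\theta-\theta'|\le1/n$. For the other case, let $\tilde p_n$ be orthonormal for $(1-x^2)w(x)$. Pollard's formula \cite{Pollard} expresses $\cK_n(x,y)$ as a combination, with bounded coefficients, of $p_n(x)p_n(y)$ and
\[
\frac{p_n(x)(1-y^2)\tilde p_{n-1}(y)-p_n(y)(1-x^2)\tilde p_{n-1}(x)}{x-y}.
\]
Badkov's bound gives $(1-y^2)\tilde p_{n-1}(y)\ls H_n(y)\sin\theta'$. It remains to note that $(\sin\theta+\sin\theta')/|x-y|\le1/\sin(|\theta-\theta'|/2)$.
\end{proof}

For a positive $h_0\in C^\infty[-1,1]$ we define
\begin{equation}\label{Q}
Q_n(z)=\int_{-1}^1\frac{p_n^0(y)w_0(y)}{z-y}\,dy,\qquad\text{so that}\qquad Q_{n,\pm}=\pi w_0\,(q_n\mp ip_n^0).
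\end{equation}

\begin{lemma}\label{lemf}
Let $v$ be bounded and analytic in the unit disk, with real Taylor coefficients, and continuous up to the circle except possibly at $\pm1$. Put $f_n=p_n^0\Re v(e^{i\theta})+q_n\Im v(e^{i\theta})$. Then $\int x^kf_nw_0\,dx$ is $0$ for $0\le k<n$ and $v(0)/\gamma_n^0$ for $k=n$.
\end{lemma}

\begin{proof}
The function $Q_n(z)v(1/\varphi(z))$ behaves like $v(0)z^{-n-1}/\gamma_n^0$ at infinity. Near $\pm1$ it is $O(|z\mp1|^{s})$ for some $s>-1$. By \eqref{Q}, its lower boundary value minus its upper one is $2\pi iw_0f_n$. Multiply by $z^k$ and integrate around $[-1,1]$.
\end{proof}

Put $\kappa=1+\max(|\alpha|,|\beta|)$. If $h_0$ is analytic, $w_0(z)$ denotes the continuation of $w_0$ from $(-1,1)$ into the two half-planes.

\begin{lemma}\label{lemQ}
Let $h_0$ be analytic. There is $t_*>0$ such that for $1<|\varphi(z)|\le e^{t_*}$
\begin{equation}\label{Qb}
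Q_n(z)\ls\frac{|w_0(z)|^{1/2}}{|z^2-1|^{1/4}}\,|\varphi(z)|^{-n}\Big(1+\big(n|z^2-1|^{1/2}\big)^{-\kappa}\Big).
\end{equation}
Consequently
\begin{equation}\label{qb}
q_n(x)\ls H_n(x)\big(1+(n\sin\theta)^{-2\kappa}\big).
\end{equation}
On compact subsets of $(-1,1)$, the function $2^{n-1}e^{-in\theta}(p_n^0-iq_n)/\gamma_n^0$ has the expansion given by the $+$ boundary values of the right side of \eqref{K1} for $w_0$.
\end{lemma}

\begin{proof}
We use the matrices $Y,S,N,R,\Psi,E_n$ and the function $W$ of \cite[Sections 2--8]{KMVV}, for the weight $w_0$. There $Y_{12}=-Q_n/(2\pi i\gamma_n^0)$, $|W|^2=|w_0|$, and $R$ is uniformly bounded. Opening the lens does not change the second column, so $Y_{12}=2^{-n}\varphi^{-n}S_{12}$. Outside the disks around $\pm1$ we have $S=RN$, which gives \eqref{Qb}.

In the disk around $1$, put $t=\log\varphi(z)$. Then $Y_{12}=2^{-n}(RE_n\Psi)_{12}W$, where $E_n(2\pi n)^{-\sigma_3/2}$ is analytic and independent of $n$. In all sectors the second column of $\Psi$ has the entries $\frac i\pi K_\alpha(nt)$ and $-ntK_\alpha'(nt)$. Hence
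\[
Q_n\ls|w_0|^{1/2}n^{1/2}\big(|K_\alpha(nt)|+|K_\alpha'(nt)|\big).
\]
For $\Re s\ge0$, both $K_\alpha(s)$ and $K_\alpha'(s)$ are $O(|s|^{-1/2}e^{-\Re s}(1+|s|^{-\kappa}))$. This gives \eqref{Qb} near $1$, and the point $-1$ is treated in the same way. Then \eqref{qb} follows from \eqref{Q}.

Finally, on the upper side of the interval
\[
S_{11}=2^n\varphi^{-n}(Y_{11}-Y_{12}/w_0)=2^{n-1}e^{-in\theta}(p_n^0-iq_n)/\gamma_n^0.
\]
Outside the disks this equals $(RN)_{11}$, and \eqref{K1} is the expansion of $(RN)_{11}$, which is uniform up to the interval there.
\end{proof}

We also note two elementary facts about $H_n$:
\begin{equation}\label{Hw}
H_n^2w_0\sin\theta\ls1\quad\text{if }n\sin\theta\ge1,\qquad
\int_{\{n\sin\theta<1\}}H_n^2w_0\,dx\ls\frac1n .
\end{equation}

\section{From approximate to exact orthogonality}\label{s3}

Let $X$ be a closed subset of $\overline{\mathbb C}\setminus[-1,1]$ that contains the circle $|z|=2$. Put $\ell_n=\gamma_n^0/D_\infty(g)$.

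\begin{lemma}\label{stab}
Let $\eps_n\to0$ be a positive sequence with $\eps_{n-1}\ls\eps_n$. Suppose that for large $n$ there are real polynomials $P_n=\ell_nz^n+\cdots$ and real functions $f_n$ such that
\begin{enumerate}
\item[\rm(i)] $P_n(z)=p_n^0(z)/D(z;g)+O(\eps_n|\varphi(z)|^n)$ on $X$;
\item[\rm(ii)] $\int x^kf_nw_0\,dx$ is $0$ for $0\le k<n$ and $1/\ell_n$ for $k=n$;
\item[\rm(iii)] the residual $r_n=f_n-gP_n$ satisfies
$\int\big(r_n^2+|r_nP_n|+|r_nP_{n-1}|\big)w_0\,dx\ls\eps_n$.
\end{enumerate}
Then
\begin{equation}\label{Delta}
\Delta_n(z):=\ell_n\pi_n(z)-P_n(z)=\int_{-1}^1r_n(y)\cK_n(z,y)w_0(y)\,dy,
\end{equation}
and, uniformly on $X$,
\begin{equation}\label{comp}
\begin{gathered}
\frac{\pi_n(z)}{\pi_n^0(z)}=\frac{D_\infty(g)}{D(z;g)}\,\big(1+O(\eps_n)\big),\qquad \gamma_n=\ell_n\big(1+O(\eps_n)\big),\\
a_n=a_n^0+O(\eps_n),\qquad b_n=b_n^0+O(\eps_n).
\end{gathered}
\end{equation}
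\end{lemma}

\begin{proof}
The polynomial $\Delta_n$ has degree less than $n$, so by (ii)
\[
\Delta_n(z)=\int\Delta_n\cK_n(z,\cdot)\,w\,dy=-\int gP_n\cK_n(z,\cdot)\,w_0\,dy=\int r_n\cK_n(z,\cdot)\,w_0\,dy.
\]
Thus $\Delta_n$ is an orthogonal projection of $r_n/g$ in $L^2(w)$, and $\int\Delta_n^2w\,dx\ls\eps_n$. By (iii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{rp}
\int|r_n|\,|\ell_j\pi_j|\,w_0\,dx\le\int|r_n|\big(|P_j|+|\Delta_j|\big)w_0\,dx\ls\eps_n,\qquad j=n-1,\,n.
\end{equation}
On the other hand, (ii) gives $\int r_n\ell_n\pi_nw_0\,dx=1-\ell_n^2/\gamma_n^2$. So $\gamma_n=\ell_n(1+O(\eps_n))$, and \eqref{rp} also holds with $p_j$ in place of $\ell_j\pi_j$.

Now insert the Christoffel--Darboux formula
\[
\cK_n(z,y)=a_n\frac{p_n(z)p_{n-1}(y)-p_{n-1}(z)p_n(y)}{z-y}
\]
in \eqref{Delta}. By Szeg\H{o}'s theorem, $|p_n|$ and $|p_n^0|$ are comparable to $|\varphi|^n$ on $X$. Hence $\Delta_n\ls\eps_n|\varphi|^n$ on $X$, and (i) gives the formula for $\pi_n$.

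It follows that $\pi_{n+1}/\pi_n=\pi^0_{n+1}/\pi^0_n+O(\eps_n)$ on $|z|=2$. Since $\pi_{n+1}/\pi_n=z-b_n-a_n^2/z+\cdots$ for $|z|>1$, Cauchy's formula gives the last two estimates.
\end{proof}

\section{Approximation of the Szeg\H{o} function}\label{s4}

Fix an even real function $\chi\in C^\infty(\mathbb R)$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $f=\sum f_ke^{ik\theta}$ put $S_Mf=\sum\chi(k/M)f_ke^{ik\theta}$. By Poisson summation, the convolution kernel of $S_M$ is bounded in $L^1$. Away from $\theta=0$ it tends to zero with all its derivatives. In particular $\|f-S_Mf\|_p\ls M^{-\sigma}$ for $f\in\Lambda_p^\sigma$. We identify functions in the disk with their boundary values, and write $\partial=d/d\theta$.

\begin{lemma}\label{lemexp}
If $\log g(\cos\theta)\in\Lambda_p^\sigma$, then $e^{\pm F_g}\in\Lambda_p^\sigma$.
\end{lemma}

\begin{proof}
We use Meyer's telescoping argument \cite{Meyer}. Let $F_j=S_{2^j}F_g$. The real parts of $F_g$ and $F_j$ are uniformly bounded. The difference $F_j-F_{j-1}$ is the convolution of $\log g(\cos\theta)$ with
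\[
\sum_{k>0}\big(\chi(k/2^j)-\chi(k/2^{j-1})\big)e^{ik\theta}.
\]
This kernel is bounded in $L^1$ and annihilates frequencies up to $2^{j-2}$. So $\|F_j-F_{j-1}\|_\infty\ls1$ and $\|F_j-F_{j-1}\|_p\ls2^{-j\sigma}$. By Bernstein's inequality $\|\partial^rF_j\|_\infty\ls2^{jr}$ for each $r\ge1$. Therefore
\[
G_j=e^{F_j}-e^{F_{j-1}}=(F_j-F_{j-1})\int_0^1e^{(1-s)F_{j-1}+sF_j}\,ds
\]
satisfies $\|\partial^rG_j\|_p\ls2^{j(r-\sigma)}$ for each $r\ge0$. Taking $r>\sigma$, Jackson's inequality gives $E_n(G_j)_p\ls2^{-j\sigma}\min(1,(2^j/n)^r)$. Since $e^{F_j}\to e^{F_g}$ in $L^p$, summation over $j$ proves the claim for $e^{F_g}$. For the other sign replace $g$ by $1/g$.
\end{proof}

In this section and the next, $h_0$ is analytic and we are in one of two situations.
\begin{enumerate}
\item[(I)] $V\in\Lambda_1^\sigma$, and $h$ and $h_0$ have the same $c_j,d_j$ for $2j+2<\sigma$. We put $\eta_n=\min(1,n\eps_n)$, with $\eps_n$ as in Theorem \ref{thm1}.
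\item[(II)] $V\in\Lambda_\infty^\sigma$, and $h$ and $h_0$ have the same $c_j,d_j$ for $2j+1<\sigma$. We put $\eta_n=n^{-\sigma}\log n$.
\end{enumerate}
Fix an integer $L\ge2\kappa+2$. Let $M=\lfloor n/2\rfloor$ and $\omega_n(\theta)=(1+n|\sin\theta|)^{-2}$.

\begin{lemma}\label{flat}
Let $f=e^{F_g}$ or $f=e^{-F_g}$. For large $n$ there is a real polynomial $u$ of degree at most $M$ such that $u(0)=f(0)$ and
\begin{align}
u(e^{i\theta})-S_Mf(\theta)&\ls\eta_n\,\omega_n(\theta),\label{fl1}\\
u(\pm e^t)-u(\pm e^{-t})&\ls\eta_n\,(n|t|)^Le^{n|t|/2},\qquad t\in\mathbb C.\label{fl2}
\end{align}
\end{lemma}

\begin{proof}
For a real polynomial $u=\sum u_k\zeta^k$ and odd $r$, let $\mu_r^\pm(u)=\sum(\pm1)^kk^ru_k$. Up to sign, these are the values of $\partial^r\Im u(e^{i\theta})$ at $0$ and $\pi$. We claim that
\begin{equation}\label{mom}
|\mu_r^\pm(S_Mf)|\le C\eta_nM^r\qquad\text{for all odd }r\ge1,
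\end{equation}
with $C$ independent of $r$ and $n$. The choice of $h_0$ means that $\partial^r\psi_g$ vanishes at $0$ and $\pi$ for all $r<\sigma-1$ in case (I), and for all $r<\sigma$ in case (II). The same is then true of $\partial^r\Im f$, because $\Im f=\pm g^{\pm1/2}\sin\psi_g$.

Consider case (I). If $\sigma\le1$, then $\eta_n=1$ and \eqref{mom} is Bernstein's inequality. Let $\sigma>1$. Lemma \ref{lemexp} gives $f_k=O(k^{-\sigma})$.
\begin{itemize}
\item For $r<\sigma-1$ we have $\sum(\pm1)^kk^rf_k=0$. Hence $\mu_r^\pm(S_Mf)\ls\sum_{k>M/2}k^{r-\sigma}\ls M^{r+1-\sigma}$.
\item For $r>\sigma-1$ we have $\mu_r^\pm(S_Mf)\ls\sum_{1\le k\le M}k^{r-\sigma}\ls M^{r+1-\sigma}$, uniformly in odd $r$.
\item The value $r=\sigma-1$ occurs only for even $\sigma$, and then the last sum is $O(\log M)$. If $\partial^rV$ is H\"older continuous near $0$ and $\pi$, so is $\partial^rf$, by the local form of Privalov's theorem on conjugate functions. In that case $\partial^rS_Mf$ is bounded at $0$ and $\pi$, by the properties of the kernel of $S_M$.
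\end{itemize}
This proves \eqref{mom} in case (I).

In case (II) we have $f\in\Lambda_\infty^\sigma$. Dyadic decomposition and Bernstein's inequality give $\|\partial^r(f-S_Mf)\|_\infty\ls M^{r-\sigma}$ for $r<\sigma$. They also give $\|\partial^rS_Mf\|_\infty\ls M^{r-\sigma}\log M$, uniformly for $r\ge\sigma$. Again \eqref{mom} follows.

We now remove the first moments. For odd $r<L$ choose real $\varrho_r\in C_c^\infty(0,1)$ with $\int s^{r'}\varrho_r(s)\,ds=\delta_{rr'}$ for all odd $r'<L$. Put
\[
y_r^\pm(\zeta)=\frac1M\sum_k\varrho_r(k/M)(\pm\zeta)^k .
\]
These polynomials vanish at $0$. Two summations by parts give $y_r^\pm(e^{i\theta})\ls\omega_n(\theta)$. All their normalized moments $M^{-r'}\mu_{r'}^\pm$ are bounded, uniformly in $r'$. The square matrix formed by those with odd $r'<L$ tends to the identity as $M\to\infty$: its entries are Riemann sums when the two signs agree, and alternating sums otherwise.

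By \eqref{mom} there are therefore real numbers $\lambda_r^\pm=O(\eta_n)$ such that
\[
u=S_Mf-\sum_{r,\pm}\lambda_r^\pm y_r^\pm
\]
has $\mu_r^\pm(u)=0$ for odd $r<L$. Then \eqref{fl1} holds, and $u$ still satisfies \eqref{mom}. Finally \eqref{fl2} follows from
\[
u(\pm e^t)-u(\pm e^{-t})=2\sum_{r\ge L,\ r\text{ odd}}\mu_r^\pm(u)\frac{t^r}{r!}.\qedhere
\]
\end{proof}

From now on $u$ and $v$ denote the polynomials of Lemma \ref{flat} for $e^{-F_g}$ and $e^{F_g}$, respectively. Both are uniformly bounded on the circle. There they differ from $e^{-F_g}$ and $e^{F_g}$ by $O(\delta_n)$, where
\[
\delta_n=|S_Me^{F_g}-e^{F_g}|+|S_Me^{-F_g}-e^{-F_g}|+\eta_n\omega_n\ls1 .
\]
Lemma \ref{lemexp} gives
\begin{align}
&\|\delta_n\|_1\ls\eps_n,\qquad\|\delta_n\|_\infty\ls\eta_n&&\text{in case (I)},\label{dI}\\
&\delta_n\ls n^{-\sigma}+\eta_n\omega_n&&\text{in case (II)}.\label{dII}
\end{align}
For the second bound in \eqref{dI} with $\sigma>1$, sum the tail of the Fourier series.

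\section{Construction of the approximating polynomials}\label{s5}

On the interval we abbreviate $u=u(e^{i\theta})$ and $v=v(e^{i\theta})$, and we put
\[
f_n=p_n^0\Re v+q_n\Im v .
\]
Since $v(0)=D_\infty(g)$, Lemma \ref{lemf} shows that $f_n$ satisfies condition (ii) of Lemma \ref{stab}.

\begin{proposition}\label{prop}
Given $X$, there are $c>0$ and real polynomials $P_n=\ell_nz^n+\cdots$ such that
\begin{align}
P_n(z)&=p_n^0(z)\,u(1/\varphi(z))+O(e^{-cn}|\varphi(z)|^n),&&z\in X,\label{P1}\\
P_n(x)&=p_n^0\Re u-q_n\Im u+O(\eta_n\omega_nH_n),&&x\in(-1,1).\label{P2}
\end{align}
Moreover $P_n\ls H_n$ and $r_n=f_n-gP_n\ls\delta_nH_n$ on $(-1,1)$.
\end{proposition}

\begin{proof}
\emph{Opening the lens.} Choose $t_0\in(0,t_*]$ so small that $h_0$ is analytic and non-zero on and inside the ellipse $\Sigma_0=\{|\varphi|=e^{t_0}\}$, and $X$ lies outside it. Let $\Sigma_1=[1,\cosh t_0]$, $\Sigma_{-1}=-\Sigma_1$, and $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_{-1}$. For non-real $z$ inside the ellipse put
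\[
\rho(z)=\frac{Q_n(z)}{2\pi iw_0(z)}\big[u(\varphi(z))-u(1/\varphi(z))\big].
\]
Define $G=p_n^0\,u(1/\varphi)$ outside the ellipse, and $G=p_n^0\,u(1/\varphi)\mp\rho$ inside it for $\pm\Im z>0$.

By \eqref{Q} we have $\rho_\pm=\pm(q_n\mp ip_n^0)\Im u$ on $(-1,1)$. Also $u(1/\varphi_\pm)=\Re u\mp i\Im u$. Hence
\begin{equation}\label{G}
G_+=G_-=p_n^0\Re u-q_n\Im u\qquad\text{on }(-1,1),
\end{equation}
so $G$ is analytic off $\Sigma$. It is bounded near $\pm1$ by \eqref{Qb} and \eqref{fl2}. At infinity $G=\ell_nz^n+O(z^{n-1})$, because $u(0)=1/D_\infty(g)$.

Let $j=G_+-G_-$ on $\Sigma$, for some orientation. On $\Sigma_0$ we have $Q_n\ls e^{-nt_0}$ and $u(\varphi)\ls e^{nt_0/2}$, so $j\ls e^{-nt_0/2}$. On $\Sigma_1$ write $s=\cosh t$. Then \eqref{Qb}, \eqref{fl2} and $L\ge2\kappa+2$ give
\begin{equation}\label{j}
j(s)\ls\eta_nt^{-\alpha-1/2}\big(1+(nt)^{-\kappa}\big)(nt)^Le^{-nt/2}\ls\eta_nn^{\alpha+1/2}(nt)^2e^{-nt/4}.
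\end{equation}
The same bound holds on $\Sigma_{-1}$ with $\beta$ in place of $\alpha$.

\emph{Removing the jump.} Let $\nu$ be the largest odd integer with $L\nu\le n$. Define
\[
\Omega_1(\cos\theta)=\Big(\frac{\sin(\nu\theta/2)}{\nu\sin(\theta/2)}\Big)^L,\qquad\Omega_{-1}(z)=\Omega_1(-z),\qquad\Omega_0=1 .
\]
These are polynomials of degree at most $n/2$. We have $\Omega_1(\cos\theta)\ls(1+n\theta)^{-L}$ on $[-1,1]$, and $\Omega_k\ge1$ on $\Sigma_k$. Put
\[
e_n(z)=\sum_{k=-1}^{1}\frac{\Omega_k(z)}{2\pi i}\int_{\Sigma_k}\frac{j(s)}{\Omega_k(s)}\,\frac{ds}{s-z},\qquad P_n=G-e_n .
\]
The function $e_n$ differs from the Cauchy integral of $j$ by a polynomial of degree less than $n$. So $P_n$ has no jump on $\Sigma$. Its singularities at $\pm1$ and $\pm\cosh t_0$ are at most logarithmic, hence removable. Thus $P_n$ is a polynomial with leading term $\ell_nz^n$. It is real because the construction is symmetric under conjugation.

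\emph{Estimates.} By the Bernstein--Walsh inequality $\Omega_k\ls|\varphi|^{n/2}$. So $e_n\ls n^C|\varphi|^{n/2}$ on $X$ for some $C$, which proves \eqref{P1}.

For $x\in(-1,1)$ and $s=\cosh t\in\Sigma_1$ we have $|ds|/|s-x|\le\coth(t/2)\,dt\ls dt/t$. By \eqref{j}, the term $k=1$ of $e_n(x)$ is
\[
\ls\eta_nn^{\alpha+1/2}(1+n\theta)^{-L}\int_0^\infty(nt)^2e^{-nt/4}\,\frac{dt}t\ls\eta_nn^{\alpha+1/2}(1+n\theta)^{-L}.
\]
This is $O(\eta_n\omega_nH_n)$. Indeed, for $\theta\le\pi/2$ the function $H_n$ is comparable to $n^{\alpha+1/2}(1+n\theta)^{-\alpha-1/2}$. For $\theta\ge\pi/2$ we use $\omega_nH_n\gtrsim n^{-5/2}$. In both cases $L\ge\alpha+3$ suffices. The term $k=-1$ is symmetric, and the term $k=0$ is exponentially small. With \eqref{G} this proves \eqref{P2}.

If $n\sin\theta<1$, then \eqref{fl2} with imaginary $t$ gives $|\Im u|+|\Im v|\ls\eta_n(n\sin\theta)^L$. So by \eqref{qb}
\begin{equation}\label{qIm}
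|q_n|\big(|\Im u|+|\Im v|\big)\ls\eta_n\omega_nH_n\qquad\text{if }n\sin\theta<1 .
\end{equation}
Elsewhere $q_n\ls H_n$. Since $p_n^0\ls H_n$ by Lemma \ref{lemK}, we obtain $P_n\ls H_n$. Finally
\[
r_n=p_n^0\Re(v-g\bar u)+q_n(\Im v+g\Im u)+ge_n .
\]
On the circle $e^{F_g}=g\,\overline{e^{-F_g}}$, so $v-g\bar u\ls\delta_n$. This controls the first term everywhere, and the second term for $n\sin\theta\ge1$. For $n\sin\theta<1$ we use \eqref{qIm}. Hence $r_n\ls\delta_nH_n$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{s6}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Choose $h_0$ as in (I), and take $P_n,f_n$ from Section \ref{s5}. By \eqref{dI} and Cauchy's formula, $u(1/\varphi(z))=1/D(z;g)+O(\eps_n)$ on $X$. So \eqref{P1} gives condition (i) of Lemma \ref{stab}. We have already checked (ii). By Proposition \ref{prop}, \eqref{Hw} and \eqref{dI}, the integral in (iii) is
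\[
\ls\int_{-1}^1\delta_nH_n^2w_0\,dx\ls\|\delta_n\|_1+\frac{\|\delta_n\|_\infty}n\ls\eps_n .
\]
Therefore \eqref{comp} holds.

Apply this first to two analytic factors $h,h_0$, with $\sigma=k+\frac12$. It shows that $\Pi_k,\Gamma_k,A_k,B_k$ depend on $h$ only through the $c_j,d_j$ with $2j+2\le k$, as stated in the introduction. In general, then, the coefficients with $k<\sigma$ are the same for $h$ and $h_0$. Now insert \eqref{K1} and \eqref{K2} for $w_0$ into \eqref{comp}, and use $D(z;w)=D(z;w_0)D(z;g)$. The terms with $k\ge\sigma$ contribute $O(n^{-\sigma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We are in case (II), where $\delta_n\ls\eta_n$. As above, Lemma \ref{stab} applies, now with $\eta_n$ in place of $\eps_n$. In particular $\gamma_n=\ell_n(1+O(\eta_n))$.

The function $h$ is H\"older continuous. By \eqref{Delta}, Lemma \ref{lemK}, Proposition \ref{prop} and \eqref{dII},
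\[
\Delta_n(x)\ls H_n(x)\int_{-1}^1\frac{n^{-\sigma}+\eta_n\omega_n(\theta')}{|\theta-\theta'|+1/n}\,H_n(y)^2w_0(y)\,dy .
\]
By \eqref{Hw}, the part of the integral where $n\sin\theta'<1$ is $O(\eta_n)$. The rest is $O(n^{-\sigma}\log n+n\eta_n\|\omega_n\|_1)=O(\eta_n)$. Hence $p_n=P_n+O(\eta_nH_n)$. Since $u=g^{-1/2}e^{-i\psi_g}+O(\eta_n)$, formula \eqref{unif} follows from \eqref{P2} and \eqref{qIm}. It extends to $x=\pm1$ by continuity.

For $n\sin\theta\ge1$ the main term of \eqref{unif} equals $\Re\{(p_n^0-iq_n)/D_+(x;g)\}$. Divide by $\gamma_n$ and apply the last statement of Lemma \ref{lemQ} to obtain \eqref{bulk}.
\end{proof}

\section{Proof of Theorem \ref{thmopt}}\label{s7}

Fix an integer $r>\sigma$ and let $\nabla$ be the backward difference in $n$. We have $a_n=\gamma_{n-1}/\gamma_n$, and $a_n^2$ is minus a Laurent coefficient of $\pi_{n+1}/\pi_n$. So each of the three expansions in the theorem would give such an expansion for $\log a_n$. That would imply $\nabla^{r+1}\log\gamma_n=-\nabla^r\log a_n=o(n^{-\sigma})$. We construct an $h$ for which this fails.

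For a real function $U$ with $\|U\|_\infty\le1$ we have
\begin{equation}\label{pert}
\log\gamma_k(we^U)-\log\gamma_k(w)=-\frac12\int Up_k^2w\,dx+O(\|U\|_\infty^2),
\end{equation}
with an absolute constant. Indeed, $\gamma_k(we^U)^{-2}$ equals $\int\pi_k^2we^Udx$ minus the squared norm of the projection of $\pi_k$, in $L^2(we^U)$, onto the polynomials of degree less than $k$. For such a polynomial $P$ we have $\int\pi_kPwe^Udx=\int\pi_kP(e^U-1)w\,dx$. So the projection has norm $O(\|U\|_\infty/\gamma_k(w))$.

Choose $0\le\chi_0\in C_c^\infty(0,\pi)$, supported so close to $\pi/2$ that
\[
I=\Re\int_0^\pi\chi_0(\theta)(1-e^{2i\theta})^{r+1}d\theta>0 .
\]
We define $U_1,U_2,\dots$ inductively. Suppose that $U_1,\dots,U_{j-1}\in C^\infty[-1,1]$ have been chosen, and let $w^{(j)}=w_{\alpha,\beta}\exp(U_1+\dots+U_{j-1})$. For this weight $\nabla^{r+1}\log\gamma_n=o(n^{-\sigma})$ by Theorem \ref{thm2}. By Theorem \ref{thm3} there is $\Theta\in C^\infty(0,\pi)$ such that on the support of $\chi_0$
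\[
p_k(\cos\theta)^2w^{(j)}(\cos\theta)\sin\theta=\frac1\pi\big(1+\cos(2k\theta+2\Theta(\theta))\big)+o(1).
\]
Let $U(\cos\theta)=n^{-\sigma}\chi_0(\theta)\cos(2n\theta+2\Theta(\theta))$. For fixed $l$, the Riemann--Lebesgue lemma gives
\[
\int Up_{n-l}^2w^{(j)}dx=n^{-\sigma}\Big(\frac1{2\pi}\int_0^\pi\chi_0(\theta)\cos2l\theta\,d\theta+o(1)\Big).
\]
Keep $U$ fixed when taking differences. Then \eqref{pert} yields
\[
\nabla^{r+1}\log\gamma_n(w^{(j)}e^U)=-n^{-\sigma}\big(I/4\pi+o(1)\big).
\]
Choose $n=n_j\ge jn_{j-1}$ so large that this has modulus at least $n_j^{-\sigma}I/8\pi$, and that $\|\partial^rU(\cos\theta)\|_\infty\le2^{r+1}\|\chi_0\|_\infty n_j^{r-\sigma}$. Set $U_j=U$.

Now let $\log h=\sum U_j$. Jackson's inequality gives
\[
E_n(V)_\infty\ls n^{-r}\sum_{n_j\le n}n_j^{r-\sigma}+\sum_{n_j>n}n_j^{-\sigma}\ls n^{-\sigma}.
\]
By \eqref{pert}, the terms after $U_j$ change each $\log\gamma_k$ by $O(n_{j+1}^{-\sigma})=o(n_j^{-\sigma})$. So $\nabla^{r+1}\log\gamma_n$ is not $o(n^{-\sigma})$ along $n=n_j$. \qed

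\section{Proof of Theorem \ref{thm4}}\label{s8}

We show that (a) and (b) are both equivalent to the following condition.
\begin{enumerate}
\item[(c)] There are real $h_0,\tau\in C^\infty[-1,1]$ with $h_0>0$ such that, for $g=h/h_0$,
\begin{equation}\label{c}
\frac1{D(z;g)}=\frac1{D_\infty(g)}+\int_{-1}^1\frac{\tau(y)w_0(y)}{z-y}\,dy .
\end{equation}
\end{enumerate}
We write $O(n^{-\infty})$ for a quantity that is $O(n^{-s})$ for every $s$. Three simple facts will be used.
\begin{itemize}
\item An even periodic $C^\infty$ function of $\theta$ is a $C^\infty$ function of $x\in[-1,1]$, as its Chebyshev series shows. Hence every real, odd, periodic $C^\infty$ function is $\psi_{h_0}$ for some positive $h_0\in C^\infty[-1,1]$. By Borel's lemma we may therefore prescribe arbitrary odd Taylor series for $\psi_{h_0}$ at $0$ and $\pi$.
\item The norms of $p_n$ and $p_n^0$ in each $C^r[-1,1]$ grow at most like a power of $n$. To see this, expand in Jacobi polynomials and apply the inequalities of Cauchy--Schwarz and Markov.
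\item Near $z=1$ we have $m=m_0+m_1\Phi$, with $m_0,m_1$ real analytic and $m_1(1)\ne0$. Here $\Phi(z)=(z-1)^\alpha$ for $\alpha\notin\mathbb Z$, and $\Phi(z)=(z-1)^\alpha\log(z-1)$ for $\alpha\in\mathbb Z$. Indeed, a constant multiple of $(1+z)^\beta\Phi$ has the same jump as $m$. A similar formula holds near $-1$.
\end{itemize}

\subsection{Equivalence of (a) and (c)}

Assume (a), and choose $h_0\in C^\infty[-1,1]$ with the given $c_j,d_j$. By Theorem \ref{thm1}, the expansions for $w$ and $w_0$ have the same $\Pi_k$. As at the end of the proof of Lemma \ref{stab}, it follows that $a_n-a_n^0$ and $b_n-b_n^0$ are $O(n^{-\infty})$. Put
\[
\tau_n=a_n^0\,p_np_{n-1}^0-a_n\,p_{n-1}p_n^0 .
\]
The two recurrence relations give
\[
\tau_{n+1}-\tau_n=(a_{n+1}^0-a_{n+1})(p_{n+1}p_n^0+p_np_{n+1}^0)+(b_n^0-b_n)p_np_n^0 .
\]
Hence $\tau_n$ converges in $C^\infty[-1,1]$ to some $\tau$.

The function $J_n=a_n^0p_nQ_{n-1}-a_np_{n-1}Q_n$ is bounded at infinity, and by orthogonality
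\[
J_n(z)=J_n(\infty)+\int_{-1}^1\frac{\tau_n(y)w_0(y)}{z-y}\,dy .
\]
Off the interval we have $a_n^0(p_n^0Q_{n-1}-p_{n-1}^0Q_n)=1$. Both products are bounded in $n$, because $p_{n-1}^0Q_n=\int p_{n-1}^0p_n^0w_0\,dy/(z-y)$. By Szeg\H{o}'s theorem $p_n/p_n^0\to1/D(\cdot;g)$ and $a_n/a_n^0\to1$. So $J_n\to1/D(\cdot;g)$, also at infinity, and \eqref{c} follows.

Conversely, assume (c). Choose real polynomials $\tau_n$ of degree at most $n$ with $\|\tau_n-\tau\|_{C^1}=O(n^{-\infty})$. Define
\begin{equation}\label{Pc}
P_n(z)=\frac{p_n^0(z)}{D_\infty(g)}+\int_{-1}^1\frac{\tau_n(y)p_n^0(z)-\tau_n(z)p_n^0(y)}{z-y}\,w_0(y)\,dy .
\end{equation}
This is a polynomial with leading term $\ell_nz^n$. By orthogonality $\tau_nQ_n=\int\tau_np_n^0w_0\,dy/(z-y)$, which is bounded on $X$. Hence \eqref{c} gives $P_n=p_n^0/D(\cdot;g)+O(n^{-\infty}|\varphi|^n)$ on $X$.

For $x\in(-1,1)$ let $P_n^*(x)$ be the expression \eqref{Pc} with $\tau$ in place of $\tau_n$. Then $P_n-P_n^*=O(n^{-\infty})$ uniformly. Writing $D=D(\cdot;g)$, we have $P_n^*=p_n^0/D_+-\tau Q_{n,+}$. Moreover
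\[
2\pi i\tau w_0=1/D_--1/D_+,\qquad2\pi ip_n^0w_0=Q_{n,-}-Q_{n,+},\qquad g=D_+D_- .
\]
Together these give
\[
2\pi iw_0\,gP_n^*=Q_{n,-}D_--Q_{n,+}D_+ .
\]
Thus $f_n=gP_n^*$ is the function of Lemma \ref{lemf} for $v=e^{F_g}$, and $r_n=g(P_n^*-P_n)=O(n^{-\infty})$. So Lemma \ref{stab} applies with $\eps_n=n^{-s}$ for every $s$. By Theorems \ref{thm1} and \ref{thm2}, the expansions \eqref{K1} and \eqref{K2} hold to all orders for $w_0$. By \eqref{comp} they hold for $w$, with the $c_j,d_j$ of $h_0$.

\subsection{Equivalence of (b) and (c)}

Assume (c), and put $\tilde\tau=\tau h_0$. Taking boundary values in \eqref{c} gives
\[
\frac1{D_+(x;g)}=\frac1{D_\infty(g)}+\int_{-1}^1\frac{\tilde\tau(y)-\tilde\tau(x)}{x-y}\,w_{\alpha,\beta}(y)\,dy+\tilde\tau(x)m_+(x).
\]
The integral is a real function in $C^\infty[-1,1]$. Since $1/h=1/(h_0|D_+(\cdot;g)|^2)$, we obtain (b).

Conversely, assume (b), and let $J=\cA+\cB m_+$. Both $J$ and $1/J$ are bounded on $(-1,1)$. Near $1$ we have
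\begin{equation}\label{Jloc}
J=(\cA+\cB m_0)+\cB m_1\Phi_+ .
\end{equation}
If $\alpha\le0$, then $\Phi_+$ is unbounded, so $\cB(1)=0$. In all cases the last term of \eqref{Jloc} tends to $0$ as $x\to1$. The same argument applies at $-1$.

Extend $\cA$ and $\cB$ to smooth functions on $\mathbb C$ that commute with conjugation and whose $\bar\partial$ derivatives are $O(|\Im z|^s)$ for every $s$; see \cite[Theorem 3.6]{Zworski}. For $0<|\zeta|<1$ put
\[
\mathcal J(\zeta)=\cA(z)+\cB(z)m(z),\qquad z=\tfrac12(\zeta+1/\zeta).
\]
By the local form of $m$ and the preceding paragraph, $\mathcal J$ extends continuously to the unit circle. There $\mathcal J(e^{i\theta})=\overline{J(\cos\theta)}$ for $0\le\theta\le\pi$, and $\mathcal J(\bar\zeta)=\overline{\mathcal J(\zeta)}$. So $\mathcal J$ has no zeros in some annulus $r_0\le|\zeta|\le1$. In this annulus we can write
\[
\mathcal J=\pm\zeta^ke^{\mathcal L},\qquad k\in\mathbb Z,\qquad\mathcal L(\bar\zeta)=\overline{\mathcal L(\zeta)},
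\]
with $\mathcal L$ continuous.

In the annulus $\Im z=O(1-|\zeta|)$ and $m(z)=O((1-|\zeta|)^{-2})$. Hence $\bar\partial\mathcal L=O((1-|\zeta|)^s)$ for every $s$, and Stokes' theorem gives
\[
\oint_{|\zeta|=1}\mathcal L\,\zeta^{n-1}d\zeta=\oint_{|\zeta|=r_0}\mathcal L\,\zeta^{n-1}d\zeta+2i\iint_{r_0<|\zeta|<1}\bar\partial\mathcal L\ \zeta^{n-1}dA=O(n^{-\infty}).
\]
So the negative Fourier coefficients of $\mathcal L+F_h$ decay rapidly. On the circle this function is purely imaginary, because $|\mathcal J|^2=1/h$. Its positive Fourier coefficients therefore decay rapidly too. Thus $\mathcal L+F_h=i\xi$, where $\xi$ is real, odd, periodic and $C^\infty$.

Choose $h_0\in C^\infty[-1,1]$ such that all derivatives of positive order of $\psi_{h_0}(\theta)-k\theta-\xi(\theta)$ vanish at $0$ and $\pi$. For $0<\theta<\pi$ we then have
\[
\frac1{D_-(x;g)}=e^{-F_g(e^{i\theta})}=\overline{J(x)}\,Z(\theta),\qquad Z=\pm h_0^{1/2}e^{i(\psi_{h_0}-k\theta-\xi)} .
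\]
Here $\Re Z$ is even, periodic and smooth, and $\Im Z$ vanishes to infinite order at $0$ and $\pi$. Since $\Im\bar J=\pi\cB w_{\alpha,\beta}$, we get $\Im(1/D_-)=\pi\tau w_0$ with
\[
\tau=\frac1{h_0}\Big(\cB\Re Z+\frac{\Re J}{\pi w_{\alpha,\beta}}\Im Z\Big).
\]
Each derivative of $\Re J/w_{\alpha,\beta}$ grows at most like a power of $1/(1-x^2)$, so $\tau\in C^\infty[-1,1]$. The function $1/D(\cdot;g)$ is bounded, has continuous boundary values, and satisfies $1/D_--1/D_+=2\pi i\tau w_0$. Cauchy's formula now gives \eqref{c}.

\subsection{Smoothness of $h$}

Condition (b) implies $h\in C^\infty(-1,1)$, because $m_+$ is analytic there. Every positive $h\in C^\infty[-1,1]$ satisfies (b) with $\cB=0$.

If $\alpha+\frac12$ is an integer, then $\Phi_+$ is purely imaginary, and \eqref{Jloc} gives
\[
1/h=(\cA+\cB m_0)^2+\cB^2m_1^2(1-x)^{2\alpha}.
\]
This is smooth at $1$, since $2\alpha$ is an integer and $\cB(1)=0$ when $\alpha=-\frac12$.

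If $\alpha+\frac12$ is not an integer, take $\cA=1$ and $\cB=1-x^2$. Then $J$ is continuous on $[-1,1]$, equals $1$ at $\pm1$, and has non-zero imaginary part in between. So $h=|J|^{-2}$ has a bounded logarithm. The leading non-smooth term of $|J|^2$ at $1$ is a non-zero multiple of $(1-x)^{\alpha+1}$ if $\alpha\notin\mathbb Z$, and of $(1-x)^{\alpha+1}\log(1-x)$ if $\alpha\in\mathbb Z$. Hence $h\notin C^\infty[-1,1]$.

The same reasoning applies to $\beta$ at $-1$, and the proof is complete. \qed

\end{document}
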